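\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{bm}

\newcommand{\cY}{\overline{Y}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\e}{\epsilon}
\newcommand{\inv}{^{-1}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\begin{document}

\title{Cyclic Dilogarithm Identities from the Frobenius Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13F60}

\begin{abstract}
We give a short algebraic proof of the identities of Ip and Yamazaki for the cyclic dilogarithm attached to a period of quiver mutations. The cyclic dilogarithm is the value of $\Psi_{q^{N^2}}(x^N)/\Psi_q(x)$ at a root of unity, and both forms of the identity follow by dividing two copies of the identity for the quantum dilogarithm $\Psi_q$.
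\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec.intro}

A sequence of quiver mutations which returns to its starting seed gives a relation among quantum dilogarithms $\Psi_q(x)$ \cite{Reineke,Keller,KN}, the first example being the pentagon identity \cite{FK}. When $q$ is the root of unity $\zeta=e^{\pi\sqrt{-1}/N}$, the coefficients of $\Psi_q(x)$ have poles, and its place is taken by the cyclic dilogarithm $d_N(x)$. Ip and Yamazaki \cite{IY} showed that every period also gives a relation for $d_N(x)$. It can be written in the cyclic $y$-variables (Theorem \ref{thm.dual}) or in the quantum $y$-variables (Theorem \ref{thm.standard}).

The cyclic pentagon has been treated by representation theory \cite{FK,Ishibashi,McPhail} and by asymptotics of $q$-series \cite{BR,GZ}. For an arbitrary period, the only proof we know is that of \cite{IY}, which extends the method of Bazhanov and Reshetikhin \cite{BR}. It expands $\Psi_q(x)$ near $q=\zeta$, moves the divergent factors of the form $e^{\mathrm{Li}_2/\tau}$ past the others, and removes them by a semiclassical limit, for which it refers to \cite{KN}. A further computation of conjugation by $d_N$ then gives the second form.

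In this paper the asymptotic expansion is replaced by the formula
\begin{equation}\label{eq.idea}
d_N(x)=\left.\frac{\Psi_{q^{N^2}}(x^N)}{\Psi_q(x)}\right|_{q=\zeta},
\end{equation}
in which the coefficients of the quotient are rational functions of $q$ with no pole at $\zeta$. The numerator is the image of the denominator under the Frobenius map $q\mapsto q^{N^2}$, $Y_i\mapsto Y_i^N$, an endomorphism of the quantum torus. The two therefore satisfy the same identities. The products in Theorems \ref{thm.dual} and \ref{thm.standard} both telescope to the quotient of these identities, already for generic $q$, and it remains to put $q=\zeta$. No divergent factors, error terms or classical dilogarithms occur, and conjugation by $d_N$ is never computed.

The plan of splitting off a function of $x^N$ comes from \cite{BR,IY}, and the last step of the proof in \cite{IY} uses the fact that $N$-th powers commute up to powers of $q^{N^2}$. Cecotti, Neitzke and Vafa \cite[Section 10.1]{CNV} interpret the singular factor as a quantum dilogarithm on the Frobenius subalgebra; for the Frobenius map on cluster varieties see \cite{FG1}. The rearrangement of products is a form of Volkov's shuffle method, presented in \cite{KN}. Our contribution is to make the splitting exact through \eqref{eq.idea}, so that the cancellation needs no analysis. We do not revisit the consequences for the non-compact quantum dilogarithm drawn in \cite[Section 4]{IY}.

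Section \ref{sec.qdilog} fixes notation and recalls the identity for generic $q$. Section \ref{sec.cyclic} proves the cyclic identities. The Appendix gives a short proof of the generic identity itself. Thus the only result on cluster algebras that we assume is sign coherence, which is needed to state the theorems.

\section{Quantum Dilogarithm Identities}\label{sec.qdilog}

The material of this section is standard, and the conventions are those of \cite{KN,IY}. Here $q$ is an indeterminate.

\subsection{Cluster Algebras}

Fix a finite set $I$, a skew-symmetric integer matrix $B=(b_{ij})_{i,j\in I}$, possibly degenerate, and a sequence $\bm{k}=(k_1,\dots,k_L)$ in $I$. Write $\langle\alpha,\beta\rangle:=\alpha^TB\beta$ for $\alpha,\beta\in\bZ^I$, and $[a]_+:=\max(a,0)$.

\begin{Def}[Mutation, $c$-vectors and Tropical Signs \cite{FZ}]
Let $B(1):=B$, and let $c_i(1):=e_i$ be the unit vectors. At step $t$, put $k=k_t$ and let $\e=\e_t\in\{\pm1\}$ be the common sign of the nonzero entries of $c_k(t)$. Omitting $t$ and marking time $t+1$ by a prime, set
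\begin{align}
b'_{ij}&=\begin{cases}-b_{ij},& k\in\{i,j\},\\
b_{ij}+[\e b_{ki}]_+b_{kj}+b_{ik}[\e b_{kj}]_+,&\text{otherwise},\end{cases}\label{eq.bmut}\\
c'_i&=\begin{cases}-c_k,& i=k,\\ c_i+[\e b_{ki}]_+c_k,& i\ne k.\end{cases}\label{eq.cmut}
\end{align}
We write $\alpha_t:=\e_tc_{k_t}(t)$.
\end{Def}

The sign $\e_t$ exists by sign coherence \cite{DWZ}: every $c$-vector is nonzero, and its entries are all $\ge0$ or all $\le0$. Thus $\alpha_t\in\bZ_{\ge0}^I\setminus\{0\}$. The rule \eqref{eq.bmut} does not depend on $\e$ and is an involution. By induction on $t$,
\begin{equation}\label{eq.basis}
(c_i(t))_{i\in I}\text{ is a basis of }\bZ^I,\qquad \langle c_i(t),c_j(t)\rangle=b_{ij}(t).
\end{equation}

\subsection{Quantum $y$-variables}

Let $\bT$ be the ring of formal sums $\sum a_\alpha Y_\alpha$, where $a_\alpha\in\bC(q)$ and $\alpha$ runs over some translate of $\bZ_{\ge0}^I$ in $\bZ^I$, with
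\begin{equation}\label{eq.torus}
Y_{\alpha+\beta}=q^{\langle\alpha,\beta\rangle}Y_\alpha Y_\beta,\qquad Y_i:=Y_{e_i}.
\end{equation}
Let $\fm$ consist of the sums over $\bZ_{\ge0}^I\setminus\{0\}$. An element of $\fm$ can be substituted into any power series, and the elements of $Y_\alpha(1+\fm)$ are invertible.

\begin{Def}[Quantum $y$-variables and Periods \cite{FG1,FG2}]
Let $Y_i(1):=Y_i$. At step $t$, with $k=k_t$, $b=b_{ik}(t)$ and $s=\operatorname{sgn}b$, set
\begin{equation}\label{eq.ymut}
Y_k'=Y_k\inv,\qquad Y_i'=Y_i\prod_{j=1}^{|b|}\bigl(1+q^{2j-1}Y_k^{s}\bigr)^{s}\quad(i\ne k).
\end{equation}
For a permutation $\sigma$ of $I$, the sequence $\bm k$ is a \emph{$\sigma$-period} if
\[
b_{\sigma(i)\sigma(j)}(L+1)=b_{ij},\qquad Y_{\sigma(i)}(L+1)=Y_i(1)\qquad(i,j\in I).
\]
\end{Def}

The rule \eqref{eq.ymut} may be read in the skew field of iterated Laurent series in the $Y_i$, which contains $\bT$. Lemma \ref{lem.shuffle} shows that the $Y_i(t)$ lie in $\bT$.

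\subsection{Identities for $\Psi_q(x)$}

\begin{Def}[Quantum Dilogarithm \cite{FK}]
This is the power series
\begin{equation}\label{eq.Psi}
\Psi_q(x):=\frac1{(-qx;q^2)_\infty}=\exp\Biggl(-\sum_{n\ge1}\frac{(-x)^n}{n(q^n-q^{-n})}\Biggr)\in\bC(q)[[x]].
\end{equation}
It satisfies $\Psi_q(q^2x)=(1+qx)\Psi_q(x)$.
\end{Def}

The next lemma is the Fock--Goncharov decomposition of mutations, in the signed form of \cite{Keller,KN}. We state it for an arbitrary series, since we shall use it twice.

\begin{Lem}[Shuffle Formula]\label{lem.shuffle}
For $f\in1+x\,\bC(q)[[x]]$, put $f_a(x):=f(q^{2a}x)/f(x)$ and
\[
F_t:=f(Y_{\alpha_1})^{\e_1}\cdots f(Y_{\alpha_t})^{\e_t},\qquad
Z_i(t):=F_{t-1}\,Y_{c_i(t)}\,F_{t-1}\inv\in Y_{c_i(t)}(1+\fm),
\]
where $F_0=1$. At step $t$, with $k=k_t$, $\e=\e_t$, $b=b_{ik}(t)$ and $m=[-\e b]_+$, we have
\begin{equation}\label{eq.zmut}
Z_k'=Z_k\inv,\qquad Z_i'=q^{mb}Z_iZ_k^m\,f_{\e b}(Z_k^\e)^\e\quad(i\ne k).
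\end{equation}
For $f=\Psi_q$, the $Z_i(t)$ are the quantum $y$-variables $Y_i(t)$.
\end{Lem}

\begin{proof}
By \eqref{eq.torus},
\[
f(Y_{\alpha_t})^\e\,Y_\beta\,f(Y_{\alpha_t})^{-\e}=Y_\beta\,f_{\langle\beta,\alpha_t\rangle}(Y_{\alpha_t})^\e.
\]
Take $\beta=c_i'$ and conjugate by $F_{t-1}$. This gives \eqref{eq.zmut}, because $c_k'=-c_k$, while for $i\ne k$ we have $\langle c_i',\alpha_t\rangle=\e b$ and $Y_{c_i'}=q^{mb}Y_{c_i}Y_{c_k}^m$.

For $f=\Psi_q$,
\[
f_{|b|}(x)=\prod_{j=1}^{|b|}(1+q^{2j-1}x),\qquad
f_{-|b|}(x)=q^{b^2}x^{-|b|}\prod_{j=1}^{|b|}(1+q^{2j-1}x\inv)\inv.
\]
If $\e b\ge0$, then $m=0$, and the first formula turns \eqref{eq.zmut} into \eqref{eq.ymut}. If $\e b<0$, then $m=|b|$ and $mb=-\e b^2$, and the second formula does the same.
\end{proof}

\begin{Thm}[Quantum Dilogarithm Identity in Tropical Form \cite{Reineke,Keller}]\label{thm.tropical}
If $\bm k$ is a $\sigma$-period, then
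\[
\Psi_q(Y_{\alpha_1})^{\e_1}\cdots\Psi_q(Y_{\alpha_L})^{\e_L}=1.
\]
\end{Thm}

This is \cite[Theorem 5.6]{Keller}, and it is also the starting point of \cite{IY}. We prove it in the Appendix.

\section{Cyclic Dilogarithm Identities}\label{sec.cyclic}

\subsection{Specialization at a Root of Unity}

Let $N\ge1$ and $\zeta:=e^{\pi\sqrt{-1}/N}$. We call a power series, or an element of $\bT$, \emph{regular} if none of its coefficients has a pole at $q=\zeta$. Its \emph{value} is obtained by setting $q=\zeta$. Values of elements of $\bT$ lie in the ring $\bT_\zeta$, defined like $\bT$ with complex coefficients and $q=\zeta$.

Products of regular elements are regular. So is the result of substituting a regular element of $\fm$ into a regular series, and hence so is the inverse of a regular element of $Y_\alpha(1+\fm)$. Taking values commutes with these operations. Fractional powers of series with constant term $1$ are given by the binomial series.

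\begin{Def}[Cyclic Dilogarithm {\cite[Definition 3.3]{IY}}]
\[
d_N(x):=\bigl(1+(-x)^N\bigr)^{\frac{N-1}{2N}}\prod_{j=1}^{N-1}(1+\zeta^{2j+1}x)^{-\frac jN}.
\]
\end{Def}

We compare it with the following two series over $\bC(q)$:
\begin{equation}\label{eq.R}
R(x):=\Psi_{q^{N^2}}(x^N),\qquad d_{N,q}(x):=\frac{R(x)}{\Psi_q(x)}.
\end{equation}

\begin{Lem}[Cancellation of Poles]\label{lem.poles}
\leavevmode
\begin{enumerate}
\item The series $d_{N,q}(x)$ is regular, with value $d_N(x)$.
\item For $a\in\bZ$, the series $R(q^{2a}x)/R(x)$ is regular, with value $(1+(-x)^N)^{a/N}$.
\end{enumerate}
\end{Lem}

\begin{proof}
It suffices to treat the logarithms, one coefficient at a time. Put $u=(-x)^N$ and $q=\zeta e^h$. Since $\zeta^N=-1$, formula \eqref{eq.Psi} gives
\begin{align*}
\log R(x)&=-\sum_{l\ge1}\frac{(-u)^l}{2l\sinh(N^2lh)},\\
\log\Psi_q(x)&=-\sum_{l\ge1}\frac{(-u)^l}{2Nl\sinh(Nlh)}-\sum_{N\nmid n}\frac{(-x)^n}{n(q^n-q^{-n})}.
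\end{align*}

(1) The two coefficients of $u^l$ are odd functions of $h$ with the same simple pole at $h=0$, so their difference vanishes there. Hence $\log d_{N,q}(x)$ is regular, with value
\begin{equation}\label{eq.logd}
\sum_{N\nmid n}\frac{(-x)^n}{n(\zeta^n-\zeta^{-n})}.
\end{equation}
On the other hand, $1+u=\prod_{j=0}^{N-1}(1+\zeta^{2j+1}x)$, so
\[
\log d_N(x)=\sum_{n\ge1}\frac{(-\zeta x)^n}{nN}\sum_{j=0}^{N-1}\Bigl(j-\frac{N-1}2\Bigr)\zeta^{2jn}.
\]
The inner sum is $0$ if $N\mid n$ and $N/(\zeta^{2n}-1)$ otherwise. Thus $\log d_N(x)$ equals \eqref{eq.logd}.

(2) Replacing $x$ by $q^{2a}x$ multiplies $u$ by $e^{2aNh}$. So the coefficient of $(-u)^l$ in the logarithm of the quotient is $-(e^{2aNlh}-1)/(2l\sinh(N^2lh))$. At $h=0$ this equals $-a/(Nl)$, the coefficient of $(-u)^l$ in $\frac aN\log(1+u)$.
\end{proof}

\subsection{Identities for $d_N(x)$}

\begin{Def}[Cyclic $y$-variables {\cite[Definition 3.2]{IY}}]
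Let $\cY_i(1):=Y_i\in\bT_\zeta$. At step $t$, with $k,\e,b,m$ as in Lemma \ref{lem.shuffle}, set
\begin{equation}\label{eq.cycmut}
\cY_k'=\cY_k\inv,\qquad
\cY_i'=\zeta^{mb}\,\cY_i\cY_k^{\,m}\bigl(1+(-\cY_k^{\,\e})^N\bigr)^{\frac bN}\quad(i\ne k).
\end{equation}
By induction $\cY_i(t)\in Y_{c_i(t)}(1+\fm)$. Hence $\cY_k^{\,\e}\in\fm$, and the root is defined.
\end{Def}

\begin{Rem}
In \cite{IY} the rule is written $\cY_i'=\cY_i(1+(-\cY_k^{\,s})^N)^{b/N}$ with $s=\operatorname{sgn}b$. For $\e b\ge0$ this is literally \eqref{eq.cycmut}. For $\e b<0$ a branch must be chosen. We have
\[
1+(-\cY_k^{\,s})^N=(-\cY_k)^{-\e N}\bigl(1+(-\cY_k^{\,\e})^N\bigr),
\]
and the first factor contributes a constant multiple of $\cY_k^{\,m}$ to the root. The constant $\zeta^{mb}$ makes the leading term of $\cY_i'$ equal to $Y_{c_i'}$. This is the branch used in the proof and in the examples of \cite{IY}.
\end{Rem}

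\begin{Prop}\label{prop.values}
Let $W_i(t)$ be the elements $Z_i(t)$ of Lemma \ref{lem.shuffle} for $f=R$. Then $W_i(t)$ is regular, with value $\cY_i(t)$. The quantum $y$-variables $Y_i(t)$ are also regular.
\end{Prop}

\begin{proof}
The series $f_a$ are regular for $f=R$ by Lemma \ref{lem.poles}(2), and for $f=\Psi_q$ by the product formulas above. Regularity follows from \eqref{eq.zmut} by induction on $t$. For $f=R$, the value of \eqref{eq.zmut} is \eqref{eq.cycmut}, again by Lemma \ref{lem.poles}(2).
\end{proof}

We can now state the two identities, which are Theorems 3.4 and 3.9 of \cite{IY}. Both hold in $\bT_\zeta$, for every $B$ and every $N\geq 1$.

\begin{Thm}[Cyclic Dilogarithm Identity in Dual Universal Form]\label{thm.dual}
If $\bm k$ is a $\sigma$-period, then
\[
d_N\bigl(\cY_{k_L}(L)^{\e_L}\bigr)^{\e_L}\cdots d_N\bigl(\cY_{k_1}(1)^{\e_1}\bigr)^{\e_1}=1.
\]
\end{Thm}

\begin{Thm}[Cyclic Dilogarithm Identity in Standard Universal Form]\label{thm.standard}
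If $\bm k$ is a $\sigma$-period, then the quantum $y$-variables at $q=\zeta$ satisfy
\[
d_N\bigl(Y_{k_1}(1)^{\e_1}\bigr)^{\e_1}\cdots d_N\bigl(Y_{k_L}(L)^{\e_L}\bigr)^{\e_L}=1.
\]
\end{Thm}

\begin{proof}[Proof of Theorems \ref{thm.dual} and \ref{thm.standard}]
We work in $\bT$. Put
\[
\psi_t:=\Psi_q(Y_{\alpha_t})^{\e_t},\quad r_t:=R(Y_{\alpha_t})^{\e_t},\quad
P_t:=\psi_1\cdots\psi_t,\quad Q_t:=r_1\cdots r_t.
\]
Then $d_{N,q}(Y_{\alpha_t})^{\e_t}=r_t\psi_t\inv$. By Lemma \ref{lem.shuffle}, conjugation by $Q_{t-1}$ sends $Y_{\alpha_t}$ to $W_{k_t}(t)^{\e_t}$, and conjugation by $P_{t-1}$ sends it to $Y_{k_t}(t)^{\e_t}$. Therefore
\begin{align*}
d_{N,q}\bigl(W_{k_t}(t)^{\e_t}\bigr)^{\e_t}&=Q_{t-1}\,r_t\psi_t\inv\,Q_{t-1}\inv=Q_t\,\psi_t\inv\,Q_{t-1}\inv,\\
d_{N,q}\bigl(Y_{k_t}(t)^{\e_t}\bigr)^{\e_t}&=P_{t-1}\,r_t\psi_t\inv\,P_{t-1}\inv=P_{t-1}\,r_t\,P_t\inv.
\end{align*}
Multiply the first line in decreasing order of $t$ and the second in increasing order. Both products telescope:
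\begin{align}
d_{N,q}\bigl(W_{k_L}(L)^{\e_L}\bigr)^{\e_L}\cdots d_{N,q}\bigl(W_{k_1}(1)^{\e_1}\bigr)^{\e_1}&=Q_LP_L\inv,\label{eq.tel1}\\
d_{N,q}\bigl(Y_{k_1}(1)^{\e_1}\bigr)^{\e_1}\cdots d_{N,q}\bigl(Y_{k_L}(L)^{\e_L}\bigr)^{\e_L}&=Q_LP_L\inv.\label{eq.tel2}
\end{align}

Since $\langle N\alpha,N\beta\rangle=N^2\langle\alpha,\beta\rangle$, the Frobenius map
\[
\mathrm{Fr}:\ \sum a_\alpha(q)\,Y_\alpha\longmapsto\sum a_\alpha(q^{N^2})\,Y_{N\alpha}
\]
is a ring endomorphism of $\bT$. It sends $\psi_t$ to $r_t$. Theorem \ref{thm.tropical} says that $P_L=1$, so also $Q_L=\mathrm{Fr}(P_L)=1$.

Thus both products equal $1$. By Lemma \ref{lem.poles}(1) and Proposition \ref{prop.values}, each of their factors is regular, and setting $q=\zeta$ gives the two theorems.
\end{proof}

\begin{Rem}
The proof gives identities for $d_{N,q}$ at generic $q$, which deform the cyclic ones. Moreover, \eqref{eq.tel1} and \eqref{eq.tel2} hold for any sequence $\bm k$. So the two cyclic products always agree, and they equal the value of $\mathrm{Fr}(P_L)P_L\inv$.
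\end{Rem}

\begin{Rem}
The formal identities imply the matrix ones. Let $M_i$ be invertible matrices with $M_iM_j=\zeta^{2b_{ji}}M_jM_i$, and put $Y_i=y_iM_i$ with $y_i\in\bC^\times$. Each factor in the theorems is built from convergent series, so it is holomorphic near $y=0$. The identities therefore hold for small $y$, and they persist under simultaneous analytic continuation of the factors.
\end{Rem}

\subsection{Example}

\begin{Ex}[$A_2$ quiver]
Let $I=\{1,2\}$ and $b_{21}=1$, so that $Y_1Y_2=\zeta^2Y_2Y_1$. The period $(1,2,1,2,1)$ has tropical signs $(+,+,-,-,-)$. With $u_i:=(-Y_i)^N$, the rule \eqref{eq.cycmut} and Theorem \ref{thm.dual} give
\[
d_N\bigl(Y_2(1+u_1)^{\frac1N}\bigr)\,d_N(Y_1)
=d_N\Biggl(\frac{Y_1}{(1+u_2+u_1u_2)^{\frac1N}}\Biggr)\,
d_N\Biggl(\frac{\zeta Y_2Y_1}{(1+u_2)^{\frac1N}}\Biggr)\,d_N(Y_2).
\]
This is the cyclic pentagon of \cite{BR} and \cite[Example 3.12]{IY}. (The arXiv version of the latter has $u_1$ in place of $u_2$ in the last denominator, which is a misprint.)
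\end{Ex}

\appendix

\section{Proof of Theorem \ref{thm.tropical}}

The first step below is the usual one \cite{Keller,KN}, and it finishes the proof when $B$ is nondegenerate. Degenerate matrices are handled in \cite{KN} by the extension theorem of \cite{Nakanishi}. We use a trace instead.

\begin{proof}[Proof of Theorem \ref{thm.tropical}]
Let $P\in1+\fm$ be the product in question. By Lemma \ref{lem.shuffle}, periodicity gives $P\,Y_{c_{\sigma(i)}(L+1)}P\inv=Y_i$. Comparing leading terms, we find $c_{\sigma(i)}(L+1)=e_i$. So $P$, and hence $\log P$, commutes with every $Y_i$. Since $Y_iY_\alpha Y_i\inv=q^{2\langle\alpha,e_i\rangle}Y_\alpha$, only exponents in $\ker B$ occur in $\log P$.

Let $\pi:\fm\to\fm$ delete the terms with exponent outside $\ker B$. If $\alpha+\beta\in\ker B$, then $\langle\alpha,\beta\rangle=\langle\alpha+\beta,\beta\rangle=0$, so $Y_\alpha$ and $Y_\beta$ commute. Hence $\pi$ kills all commutators. The Baker--Campbell--Hausdorff series converges in $\fm$ degree by degree, so $\pi\log(vw)=\pi\log v+\pi\log w$ for $v,w\in1+\fm$. Consequently
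\begin{equation}\label{eq.trace}
\log P=\pi\log P=\sum_{t:\ \alpha_t\in\ker B}\e_t\log\Psi_q(Y_{\alpha_t}).
\end{equation}

By \eqref{eq.basis}, $\alpha_t\in\ker B$ if and only if row $k_t$ of $B(t)$ is zero. Mutation preserves zero rows and is an involution, so this happens if and only if row $k_t$ of $B$ is zero. Fix a zero row $k$ of $B$. By \eqref{eq.cmut}, the vector $c_k$ changes only at the steps with $k_t=k$, where it changes sign. These steps thus have $\alpha_t=e_k$ and alternating signs $\e_t$. Their number is even, because $c_k(L+1)=e_{\sigma\inv(k)}\ne-e_k$. So the terms of \eqref{eq.trace} cancel in pairs, and $P=1$.
\end{proof}

\end{document}
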